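\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,braket,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{openproblem}[theorem]{Problem}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\E}{\mathbb E}

\title{Stabilizer Ranks, Clusters of Codes and Magic State Distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2025, Kalra and Sinha proved that a state of stabilizer rank $k$ has stabilizer extent at most $2^{O(k\log k)}$. Sinha and Lovitz recently lowered this to $2^{O(\sqrt{k\log k})}$. We prove the bound $2^{O(\sqrt k)}$ by an elementary argument. It follows that a state whose fidelity with $\ket H^{\otimes n}$ is at least $c^n$ has stabilizer rank $\Omega(n^2)$, for every $c>\cos^2(\pi/8)\approx0.8536$. It also follows that states of rank $O(\log^2n)$ are not pseudorandom, and that writing AND as a linear combination of quadratic phases takes $\Omega(n^2)$ terms.

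\noindent Next, we obtain a polynomial relation between rank and fidelity for the target $\ket H^{\otimes n}$: a state of rank $k$ has fidelity at most $k^{O(1)}2^{-0.217n}$ with it. The exponent $0.217$ cannot be raised beyond $0.2285$, and the best previous exponent was below $0.0035$. Hence the rank is exponential at fidelity $c^n$ for every $c>0.8604$, where earlier bounds needed $c>0.9976$. This second result is obtained by amplifying a recent theorem of Labib and Russo, which we use as a black box.
\end{abstract}

\section{Introduction}

One way to measure the power of a quantum computation is to ask what it costs to simulate classically. For stabilizer circuits the cost is polynomial, by the Gottesman--Knill theorem \cite{Got98,AG04}. These circuits become universal once they are given copies of a magic state, such as $\ket H=\cos\frac\pi8\ket0+\sin\frac\pi8\ket1$ or the Clifford equivalent state $\ket T=\frac1{\sqrt2}(\ket0+e^{i\pi/4}\ket1)$.

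Bravyi, Smith and Smolin \cite{BSS16} simulate such circuits by expanding the input in stabilizer states. The running time is governed by the least number of terms in an expansion, the \emph{stabilizer rank} $\chi$. Two related quantities are much better understood \cite{BBC19}. The \emph{stabilizer extent} $\xi$ measures the size of the coefficients in an expansion, and the \emph{stabilizer fidelity} $F_S$ measures the best overlap with a single stabilizer state. For example, $F_S(\ket H^{\otimes n})=\cos^{2n}(\pi/8)$. An inequality that bounds these quantities in terms of the rank turns such formulas into rank lower bounds, and the lower bounds then apply even to very poor approximations.

Mehraban and Tahmasbi \cite{MT25} showed that states of rank $k$ have stabilizer fidelity bounded below by some function of $k$. Kalra and Sinha \cite{KS26} made this quantitative, using Barnes Wall lattices to prove $\xi\le2^{O(k\log k)}$. They deduced that fidelity $c^n$ with $\ket H^{\otimes n}$ requires rank $\Omega(n/\log n)$ whenever $c>\cos^2(\pi/8)$. Dutt \cite{Dutt26} improved the extent bound to $2^{O(k)}$, and Sinha and Lovitz \cite{SL26} to $2^{O(\sqrt{k\log k})}$. To our knowledge the latter is the best bound for general states. It gives rank $\Omega(n^2/\log n)$ in the same range of $c$.

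For tensor powers of magic states there has been separate progress, based on OpenAI's work on the asymptotic spectrum of tensors \cite{OAI26a,OAI26b}. Liu and Zhou \cite{LZ26} proved that the exact rank is exponential. Labib and Russo \cite{LR26} proved that a state of rank $k$ has fidelity at most $k\,2^{-0.003403n}$ with $\ket T^{\otimes n}$. They also report bounds of the same form by other authors, of which the strongest, by Lu and Ding \cite{LD26}, has exponent about $0.003452$. At fidelity $c^n$, these bounds are nontrivial only for $c>0.9976$.

\subsection{Overview of the Main Results}

In Section \ref{sec_quadratic} we remove the logarithm from the bound of Sinha and Lovitz.

\begin{theorem}[Upper bound on stabilizer extent]\label{thm_extent}
There is an absolute constant $C$ such that every pure state $\ket\psi$ of stabilizer rank $k$ satisfies $\xi(\ket\psi)\le2^{C\sqrt k}$.
\end{theorem}

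\begin{theorem}[Lower bound on stabilizer fidelity]\label{thm_fid}
For all pure states $\ket\phi$ and $\ket\psi$ with $\chi(\ket\psi)=k$,
\[|\braket{\phi|\psi}|^2\le2^{C\sqrt k}F_S(\ket\phi).\]
In particular $F_S(\ket\psi)\ge2^{-C\sqrt k}$. If $\ket\psi$ has fidelity at least $c^n$ with $\ket H^{\otimes n}$, for a constant $c>\cos^2(\pi/8)$, then $k=\Omega(n^2)$.
\end{theorem}

The outline of the proof comes from \cite{SL26}. Either many terms of the decomposition lie in one small stabilizer code, and a random Pauli projection removes them, or the terms fall into nearly orthogonal clusters. A direct implementation joins two clusters whenever their overlap is at least $1/\mathrm{poly}(k)$, and this can cost $\log k$ logical qubits per term. We make two changes. First, we remove terms that are merely close to a code, so that the code need not contain them. Second, we let a cluster be a family of codes that share a common subcode, and we grow it by a branching process in which every step is paid for by new terms. The cost per term is then constant.

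As in \cite{MT25,KS26,SL26}, the fidelity bound can be combined with the test of Grewal, Iyer, Kretschmer and Liang \cite{GIKL23}.

\begin{corollary}[Pseudorandom states]\label{cor_prs}
A polynomial size quantum circuit, given polynomially many copies of an $n$-qubit state, can distinguish with high probability states of stabilizer rank $O(\log^2n)$ from Haar random states.
\end{corollary}

Our proof also controls where the states of the new decomposition lie. This gives a lower bound for a classical problem.

\begin{corollary}[AND from quadratic phases]\label{cor_and}
If $\mathrm{AND}_n=\sum_{j=1}^kc_j(-1)^{p_j}$, where $c_j\in\mathbb C$ and the $p_j$ are polynomials of degree at most two over $\mathbb F_2$, then $k=\Omega(n^2)$.
\end{corollary}

The corresponding bounds in \cite{SL26} are $O(\log^2n/\log\log n)$ and $\Omega(n^2/\log n)$.

In Section \ref{sec_exponential} we turn to the target $\ket H^{\otimes n}$, whose stabilizer fidelity is $2^{-0.2284\ldots n}$. Here the factor $2^{C\sqrt k}$ can be replaced by a polynomial, at a loss of about five percent in the exponent.

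\begin{theorem}[Polynomial bound for $\ket H^{\otimes n}$]\label{thm_poly}
There is an absolute constant $C'$ such that every $n$-qubit pure state $\ket\psi$ satisfies
\[|\braket{H^{\otimes n}|\psi}|^2\le\chi(\ket\psi)^{C'}\,2^{-0.217n}.\]
\end{theorem}

Since $2^{-0.217}<0.8604$, the following is immediate.

\begin{corollary}[Exponential lower bound]\label{cor_exp}
If $\ket\psi$ has fidelity at least $c^n$ with $\ket H^{\otimes n}$, for a constant $c>0.8604$, then $\chi(\ket\psi)=2^{\Omega(n)}$.
\end{corollary}

No lower bound is possible for $c\le\cos^2(\pi/8)\approx0.8536$, because $\ket0^{\otimes n}$ attains that fidelity. To prove Theorem \ref{thm_poly}, we first combine the bound of Labib and Russo with Reichardt's distillation protocol \cite{Rei05}. This shows that in a state of rank $k$, only $O(\log k)$ qubits can be noticeably closer to $\ket H$ than a stabilizer state can be. The property survives postselection, so we can apply it repeatedly while projecting the qubits, sixteen at a time, onto a Reed--Muller code state.

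Section \ref{sec_quadratic} does not use the recent results on tensors. Section \ref{sec_exponential} relies on the preprint \cite{LR26}, and through it on \cite{OAI26a,OAI26b}. Our constants $C$ and $C'$ are large. In particular, the gain in Theorem \ref{thm_poly} is in the range of fidelities, and it does not improve the known exponent at constant fidelity.

\section{Preliminaries}\label{sec_prelims}

Logarithms are in base two, and $\norm\cdot$ is the Euclidean or operator norm. We identify stabilizer states that differ by a phase, and we often write them without kets.

\begin{definition}[See \cite{BBC19}]
Consider all expansions $\ket\psi=\sum_jc_j\ket{s_j}$ in normalized stabilizer states. The stabilizer rank $\chi(\ket\psi)$ is the least number of terms, and the stabilizer extent $\xi(\ket\psi)$ is the least value of $(\sum_j|c_j|)^2$. The stabilizer fidelity is $F_S(\ket\psi)=\max_s|\braket{s|\psi}|^2$, where $s$ ranges over stabilizer states.
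\end{definition}

\subsection{Background on Stabilizer Codes}

A \emph{code} $K\subseteq\mathbb C^{2^n}$ is the fixed space of an abelian group $G_K$ of signed Pauli operators with $-I\notin G_K$. We write $P_K$ for its projector and $q(K)=\log\dim K$, so that $|G_K|=2^{n-q(K)}$. Stabilizer states are the codes with $q=0$. The smallest code containing $K$ and $K'$ has group $G_K\cap G_{K'}$, and we denote it by $K\vee K'$.

\begin{definition}
For stabilizer states $s,t$, let $d(s,t)=q(s\vee t)$. For codes $K,K'$, let $d(K,K')$ be the minimum of $d(s,t)$ over stabilizer states $s$ in $K$ and $t$ in $K'$.
\end{definition}

We use the following standard facts (see \cite{Got98,AG04}).

\begin{fact}\label{fact_standard}
\begin{enumerate}[(i)]
\item Every code has an orthonormal basis of stabilizer states.
\item If $g$ is a Hermitian Pauli operator and $s$ is a stabilizer state, then $(I\pm g)s$ is zero or a multiple of a stabilizer state $t$ with $d(s,t)\le1$.
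\item The characters $y$ of $G_K$, called \emph{syndromes}, form an $\mathbb F_2$-vector space. They index an orthogonal decomposition $\mathbb C^{2^n}=\bigoplus_yK_y$ into joint eigenspaces, with $K_0=K$. The codes containing $K$ are the spaces $\bigoplus_{y\in U}K_y$, where $U$ is a subspace of syndromes. Such a code has $q=q(K)+\dim U$.
\end{enumerate}
\end{fact}

The next lemma collects the geometry that we need. Parts (ii) and (v) are a form of the merging step in \cite{SL26}.

\begin{lemma}\label{lem_geometry}
Let $K,K',M$ be codes and let $s$ be a stabilizer state.
\begin{enumerate}[(i)]
\item $d$ is a metric on stabilizer states, and $d(K,K')\le d(K,M)+q(M)+d(M,K')$.
\item $q(K\vee K')\le q(K)+q(K')+d(K,K')$.
\item If $K\subseteq K'$, then $d(M,K')\le d(M,K)\le d(M,K')+q(K')-q(K)$.
\item $d(s,K)=q(K\vee s)-q(K)$.
\item $\norm{P_KP_{K'}}\le2^{-d(K,K')/2}$.
\end{enumerate}
\end{lemma}
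\begin{proof}
Suppose that $K$ and $K'$ share a stabilizer state $t$. Then $G_K$ and $G_{K'}$ are subgroups of $G_t$ of indices $2^{q(K)}$ and $2^{q(K')}$, so
\begin{equation}\label{eqn_subadd}
q(K\vee K')\le q(K)+q(K').
\end{equation}
Applied to $s\vee t$ and $t\vee u$, this gives the triangle inequality. Any two stabilizer states in $M$ are at distance at most $q(M)$, and (i) follows. For (ii), take a closest pair $s,t$ and apply (\ref{eqn_subadd}) twice to $K\vee(s\vee t)\vee K'$.

The first inequality in (iii) is clear. For the second, it suffices to treat $q(K')=q(K)+1$ and to show that every stabilizer state $s$ in $K'$ has $d(s,K)\le1$. Let $G_K$ be generated by $G_{K'}$ and $g$. If $(I+g)s\ne0$, use Fact \ref{fact_standard}(ii). Otherwise, take a Pauli operator $h$ that commutes with $G_{K'}$ and anticommutes with $g$. Then $hs$ lies in $K$ and is fixed by half of $G_s$. Part (iv) follows from (ii) and from (iii) with $K'=K\vee s$.

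For (v), let $K^+\supseteq K'$ be the code of the subgroup of $G_{K'}$ that commutes with all of $G_K$, and let $r=q(K^+)-q(K')$. Every other $g\in G_{K'}$ has $P_KgP_K=0$, so $P_KP_{K'}P_K=2^{-r}P_KP_{K^+}$. If this is nonzero, then $K\cap K^+$ is a code and $\norm{P_KP_{K'}}^2=2^{-r}$. In that case $d(K,K^+)=0$, and (iii) gives $d(K,K')\le r$.
\end{proof}

\section{Quadratic Lower Bound on Stabilizer Rank}\label{sec_quadratic}

In this section we prove Theorems \ref{thm_extent} and \ref{thm_fid} and their corollaries. We work with a weighted form of the extent, which is needed for Corollary \ref{cor_and}.

\begin{definition}
A \emph{weight} is a positive function $w$ on $n$-qubit stabilizer states with $w(t)\le2^{d(s,t)/4}w(s)$ for all $s,t$. It defines the norm
\[\norm v_w=\min\Big\{\sum_t|c_t|\,w(t):v=\sum_tc_t\ket t\Big\}.\]
\end{definition}

\begin{theorem}\label{thm_weighted}
There is an absolute constant $C_0$ such that for every weight $w$, every nonempty set $S$ of at most $k$ stabilizer states and every $v\in\mathrm{span}\,S$,
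\[\norm v_w\le2^{C_0\sqrt k}\,\max_{s\in S}w(s)\,\norm v.\]
\end{theorem}

Fix $n$ and $w$. Let $\Lambda(k)$ be the smallest number that can replace $2^{C_0\sqrt k}$ in this statement, and let $\Lambda(0)=0$. If $v$ lies in a code $K$, we can expand it in an orthonormal stabilizer basis of $K$. Each basis state is within distance $q(K)+d(s,K)$ of a given stabilizer state $s$, so Cauchy--Schwarz gives
\begin{equation}\label{eqn_in_code}
\norm v_w\le2^{q(K)+d(s,K)}\,w(s)\norm v\qquad(v\in K).
\end{equation}
Taking $K$ to be the whole space shows that $\Lambda(k)$ is finite.

From now on we fix $k\ge1$ and $S$, and we put $L=\sqrt k$. Rescaling $w$ does not change $\Lambda$, so we assume that $\max_{s\in S}w(s)=1$. The \emph{mass} of a set $X\subseteq S$ at a code $K$ is
\[\mu(K,X)=\sum_{s\in X}\big(1+d(s,K)\big)^{-3}.\]
If a small code has large mass, we will remove many terms. If no small code does, we will split $S$ into nearly orthogonal clusters.

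\subsection{Removing the States Close to a Code}

The case $r=0$ of the following lemma is essentially the projection step of \cite{SL26}.

\begin{lemma}\label{lem_remove}
Let $K$ be a code and $r\ge0$ an integer. Let $X\subseteq S$ be nonempty, with $d(s,K)\le r$ for all $s\in X$. Then every unit vector $v\in\mathrm{span}\,S$ satisfies
\[\norm v_w\le2^{q(K)+5r}+2^{3r+8}\Lambda\big(\lfloor k-|X|/2\rfloor\big)+\tfrac12\Lambda(k).\]
\end{lemma}
\begin{proof}
We first enlarge the code. Start with $M=K$. For $s\in X$, let $U_s$ be the subspace of syndromes of $M$ that corresponds to $M\vee s$, so that $\dim U_s=d(s,M)\le r$. If some $y\ne0$ lies in $U_s$ for more than $|X|/4$ states $s\in X$, replace $M$ by $M\oplus M_y$ and repeat. By Lemma \ref{lem_geometry}(iv), each step lowers $\sum_{s\in X}d(s,M)$ by more than $|X|/4$. So we stop with $q(M)\le q(K)+4r$, and (\ref{eqn_in_code}) gives $\norm{P_Mv}_w\le2^{q(K)+5r}$.

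Let $m=4r+10$. Choose $g_1,\dots,g_m\in G_M$ independently and uniformly, and put $\Pi=\prod_j(I-g_j)/2$. Call a syndrome $y$ \emph{selected} if $y(g_j)=-1$ for all $j$. Then $\Pi$ projects onto the sum of the selected spaces $M_y$. The zero syndrome is never selected. The others are selected with probability $2^{-m}$, pairwise independently. Therefore
\begin{equation}\label{eqn_reconstruct}
v=P_Mv+2^m\,\E[\Pi v],\qquad\E\norm{\Pi v}^2\le2^{-m}.
\end{equation}
For $s\in S$, the vector $\Pi s$ is zero or a multiple of a stabilizer state of weight at most $2^{m/4}$.

Let $\mathcal B$ be the event that $\Pi s\ne0$ for more than half of the $s\in X$. If $\Pi s\neq0$, then some element of $U_s$ is selected. Markov's inequality thus gives $\Pr[\mathcal B]\le2^{r+1-m}$. Now condition on a fixed $y\ne0$ being selected. At most $|X|/4$ states of $X$ have $y\in U_s$, and each of the others survives with probability at most $2^{r-m}$. So the conditional probability of $\mathcal B$ is at most $2^{r+2-m}$. Summing over $y$ gives $\E[1_{\mathcal B}\norm{\Pi v}^2]\le2^{r+2-2m}$. By Cauchy--Schwarz,
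\[\E[1_{\mathcal B}\norm{\Pi v}]\le2^{r+3/2-3m/2}.\]
The vector $\Pi v$ always has at most $k$ terms, and outside $\mathcal B$ it has at most $k-|X|/2$. Hence
\[2^m\,\E\norm{\Pi v}_w\le2^{5m/4}\Big(2^{-m/2}\Lambda\big(\lfloor k-|X|/2\rfloor\big)+2^{r+3/2-3m/2}\Lambda(k)\Big).\]
Substituting $m=4r+10$ and using (\ref{eqn_reconstruct}) proves the lemma.
\end{proof}

\subsection{Growing a Cluster}

Let $A$ be a sufficiently large absolute constant. None of the conditions that we place on $A$ will depend on $n$, $k$ or $S$. In this subsection and the next, we assume that
\begin{equation}\label{eqn_light}
\mu(K,S)\le L\quad\text{for every code $K$ with }q(K)\le4AL.
\end{equation}

\begin{definition}
A nonempty set $X\subseteq S$ is \emph{attached} to a code $K$ if $(1+d(s,K))^4\le\mu(K,X)$ for all $s\in X$.
\end{definition}

\begin{observation}\label{obs_attached}
\begin{enumerate}[(i)]
\item If $X$ is attached to $K$ and $\mu=\mu(K,X)$, then $\mu\ge1$, $|X|\le\mu^2$, and $d(s,K)\le\mu^{1/4}$ for all $s\in X$.
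\item A set attached to $K$ is attached to every code containing $K$. A union of sets attached to $K$ is attached to $K$.
\item If no subset of $R$ is attached to $K$, then for all $r\ge0$, fewer than $(1+r)^7$ states of $R$ lie within distance $r$ of $K$.
\end{enumerate}
\end{observation}
\begin{proof}
In (i), each state contributes at least $\mu^{-3/4}$ to the mass, so $|X|\le\mu^{7/4}$. The other assertions are immediate. In (ii), distances do not increase and the mass does not decrease. For (iii), a set of at least $(1+r)^7$ such states would have mass at least $(1+r)^4$, and so would be attached.
\end{proof}

Let $f(x)=A(x-x^{3/4})$. This function is increasing and convex on $[1,\infty)$.

\begin{definition}
A \emph{seed} in $R\subseteq S$ is a pair $(K,X)$, where $X\subseteq R$ is attached to $K$ and
\[q(K)\le\min\{f(\mu(K,X)),\,4AL\}.\]
Its mass is $\mu=\mu(K,X)$, and its \emph{surplus} is $\sigma=\frac A8\mu^{3/4}$.
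\end{definition}

Each $s\in R$ gives a seed $(s,\{s\})$. By (\ref{eqn_light}), every seed has $\mu\le L$ and $q(K)\le AL$. For $A$ large enough, every seed also satisfies
\begin{equation}\label{eqn_seed}
\sigma\ge A/8,\qquad 2A\mu\le\sigma^2,\qquad\mu^2\,2^{\mu^{1/4}/8}\le2^{\sigma/64}.
\end{equation}

The next lemma is the main step. It grows a heaviest seed into a cluster that is well separated from any seed among the remaining states.

\begin{lemma}\label{lem_cluster}
Let $R\subseteq S$ be nonempty. Let $(K,X)$ be a seed in $R$ of maximum mass $\mu$, with surplus $\sigma$. There are a set $J$ with $X\subseteq J\subseteq R$, and codes $M_s\supseteq K\vee s$ for $s\in J$, such that:
\begin{enumerate}[(a)]
\item $q(M_s)\le q(K)+\sigma/8$ for all $s\in J$.
\item No subset of $R\setminus J$ is attached to any $M_s$.
\item For every seed $(K',X')$ in $R\setminus J$, with surplus $\sigma'$, and every real $r\ge0$,
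\[|\{s\in J:d(M_s,K')\le r\}|<2^{(r-\sigma'/2)/4}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
We build $J$ in steps. When a state $s$ enters $J$, it receives a code $M_s$ and a set $Y_s\subseteq J\setminus X$, and these never change afterwards. Initially $J=X$, with $M_s=K\vee s$ and $Y_s=\emptyset$.

Suppose that $p\in J$, that $M\supseteq M_p$ is a code, and that $X'\subseteq R\setminus J$ is attached to $M$. To \emph{add $X'$ through $(p,M)$} means to put every $s\in X'$ into $J$, with $M_s=M\vee s$ and $Y_s=Y_p\cup X'$. By Observation \ref{obs_attached}(ii), the set $X\cup Y_s$ is then always attached to $M_s$. We repeat the following two moves for as long as one of them applies.

\begin{enumerate}
\item Take a state $p\in J$ that has not been inspected, and mark it as inspected. Let $X'$ be the union of all subsets of $R\setminus J$ attached to $M_p$. If $X'\neq\emptyset$, add it through $(p,M_p)$.
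\item Suppose that all of $J$ has been inspected, and that (c) fails for some $(K',X')$ and $r$. The set $Q=\{s\in J:d(M_s,K')\le r\}$ is then nonempty. Choose $p\in Q$ of least load, as defined below, and add $X'$ through $(p,M_p\vee K')$.
\end{enumerate}

Each move inspects or adds a state, so the process ends. Once $p$ has been inspected, no subset of $R\setminus J$ is attached to $M_p$. Thus (b) and (c) hold at the end, and it remains to prove (a).

Put $\lambda=A(1-\frac78\mu^{-1/4})\ge A/8$. Define the \emph{deficit} and the \emph{load} of $s\in J$ by
\[\delta_s=q(M_s)-q(K)-\lambda\,\mu(M_s,Y_s),\qquad\ell_s=2^{\delta_s/8}.\]

\begin{claim}\label{claim_deficit}
Every $s\in J$ has $\delta_s\le50\mu^{1/4}$.
\end{claim}
\begin{proof}
The initial total load is at most $\ell_0=\mu^22^{\mu^{1/4}/8}$. We charge the load created by each move to states already in $J$.

In a move of the first kind that adds states, let $\mu'=\mu(M_p,X')\ge1$. At most $\mu'^2$ states are added. Since $X'$ is disjoint from $Y_p$, each has $\delta_s\le\delta_p+\mu'^{1/4}-A\mu'/8$. For large $A$, their total load is at most $\ell_p/4$. We charge this to $p$, which is inspected only once.

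In a move of the second kind, let $\mu'$ be the mass of $(K',X')$. By the choice of $(K,X)$ we have $\mu'\le\mu$, so
\[\lambda\mu'-f(\mu')=A\mu'^{3/4}-\tfrac78A\mu'\mu^{-1/4}\ge\sigma'.\]
By Lemma \ref{lem_geometry}(ii), each new state $s$ satisfies
\begin{equation}\label{eqn_growth}
q(M_s)\le q(M_p)+r+f(\mu')+\mu'^{1/4}.
\end{equation}
Hence $\delta_s\le\delta_p+r-\sigma'+\mu'^{1/4}$. By (\ref{eqn_seed}), the new load is at most $2^{\sigma'/64+(r-\sigma')/8}\ell_p$. Moreover, $\ell_p$ is at most the average load on $Q$, and
\[|Q|\ge\max\{1,2^{(r-\sigma'/2)/4}\}\ge2^{3r/16-3\sigma'/32}.\]
So the new load is at most $2^{-u/64}\sum_{t\in Q}\ell_t$, where $u=r+\sigma'\ge A/8$. We charge $2^{-u/64}\ell_t$ to each $t\in Q$.

Now fix $t$, and consider the moves of the second kind that charge it. They all come after the inspection of $t$, and they add disjoint sets. By Lemma \ref{lem_geometry}(i) and (\ref{eqn_seed}), a state $s$ added by such a move has
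\[d(s,M_t)\le\mu'^{1/4}+A\mu'+r\le u^2.\]
By Observation \ref{obs_attached}(iii), fewer than $(1+j^2)^7$ of these moves have $u\le j$. For large $A$, their total charge to $t$ is therefore at most
\[\ell_t\sum_{j\ge A/8}(1+j^2)^7\,2^{-(j-1)/64}\le\ell_t/4,\]
where $j$ runs over integers.

Each state is thus charged at most half of its own load. The final total load $\ell$ satisfies $\ell\le\ell_0+\ell/2$, so $\ell\le2\ell_0$. In particular,
\[\delta_s\le8\log(2\ell_0)=8+16\log\mu+\mu^{1/4}\le50\mu^{1/4}.\qedhere\]
\end{proof}

We prove (a) by induction on the time at which $s$ enters $J$. First we check that $q(M_s)\le4AL$. For an initial state, $q(M_s)\le AL+L$. Otherwise $s$ was added through some $p$, and by induction $q(M_p)\le AL+AL/64$. In a move of the first kind, (\ref{eqn_light}) gives $\mu'\le L$, so $q(M_s)\le q(M_p)+L$. In a move of the second kind, $|Q|\le k$ gives
\[r\le\sigma'/2+4\log k\le AL/16+8L.\]
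Then (\ref{eqn_growth}) gives $q(M_s)\le3AL+9L\le4AL$.

Let $\Delta=q(M_s)-q(K)$ and $\nu=\mu(M_s,Y_s)$. We claim that $\Delta\ge f'(\mu)\nu$. This is clear if $\nu=0$. If $\nu>0$, the pair $(M_s,X\cup Y_s)$ has mass at least $\mu+\nu>\mu$, so it is not a seed. The only condition it can violate is the one involving $f$. Hence
\[q(M_s)>f(\mu+\nu)\ge f(\mu)+f'(\mu)\nu\ge q(K)+f'(\mu)\nu,\]
as claimed. Since $f'(\mu)=A(1-\frac34\mu^{-1/4})$, we obtain
\[\delta_s=\Delta-\lambda\nu\ge\Big(1-\frac\lambda{f'(\mu)}\Big)\Delta\ge\frac{\Delta}{8\mu^{1/4}}.\]
Claim \ref{claim_deficit} now gives $\Delta\le400\mu^{1/2}$. This is at most $\sigma/8$ when $A\ge25600$.
\end{proof}

\subsection{Near Orthogonality of the Clusters}

Apply Lemma \ref{lem_cluster} to $R=S$, remove $J$, and repeat on the remaining states until none are left. This gives an ordered partition of $S$ into \emph{clusters}. Each $s\in S$ gets a code $M_s$ that contains it, with $q(M_s)\le2AL$. We write $s\not\sim t$ if $s$ and $t$ lie in different clusters.

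\begin{lemma}\label{lem_rows}
For every $s\in S$, we have $\sum_{t\not\sim s}2^{-d(M_s,M_t)/2}\le\frac12$.
\end{lemma}
\begin{proof}
Suppose first that $s$ lies in an earlier cluster than $t$, and let $x=d(M_s,M_t)$. Let $(K',X')$ be the seed of the cluster of $t$, with mass $\mu'$ and surplus $\sigma'$. Let $r=d(M_s,K')$. Property (c) gives $r>\sigma'/2$. Property (a) and Lemma \ref{lem_geometry}(iii) give $x\ge r-\sigma'/8\ge3r/4$. Using (\ref{eqn_seed}), we conclude that
\begin{equation}\label{eqn_pair}
x\ge\frac{3\sigma'}8\ge\frac{3A}{64},\qquad d(M_s,K')\le\frac{4x}3,\qquad q(M_t)\le A\mu'+\frac{\sigma'}8\le\sigma'^2\le8x^2.
\end{equation}
This has two consequences, for every $x\ge0$.
\begin{enumerate}
\item Fix $t$ and a cluster earlier than that of $t$. By (c), at most $2^{x/3}$ states $s$ of that cluster have $d(M_s,M_t)\le x$.
\item Fix $s$. A state $t$ in a later cluster with $d(M_s,M_t)\le x$ has $d(t,M_s)\le x+8x^2$. By (b) and Observation \ref{obs_attached}(iii), there are at most $N(x):=(1+x+8x^2)^7$ such states.
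\end{enumerate}

Now fix $s$ and $x$, and let $W$ be the set of $t\not\sim s$ with $d(M_s,M_t)\le x$. If all of $W$ lies in clusters later than that of $s$, then $|W|\le N(x)$. Otherwise, pick $t_0\in W$ in the earliest cluster that meets $W$. At most $2^{x/3}$ elements of $W$ lie in this cluster. Also, (\ref{eqn_pair}) applied to the pair $t_0,s$ gives $q(M_s)\le8x^2$. Every other $t\in W$ lies in a cluster later than that of $t_0$, and has $d(M_{t_0},M_t)\le2x+8x^2$ by Lemma \ref{lem_geometry}(i). In both cases,
\[|W|\le2^{x/3}+N(2x+8x^2).\]
The sum in the lemma is therefore at most
\[\sum_{x\ge3A/64}2^{-x/2}\big(2^{x/3}+N(2x+8x^2)\big),\]
where $x$ runs over integers. This is the tail of a convergent series whose terms do not depend on $A$, so it is at most $\frac12$ for large $A$.
\end{proof}

\begin{corollary}\label{cor_light}
If (\ref{eqn_light}) holds, then every unit vector $v\in\mathrm{span}\,S$ has $\norm v_w\le\sqrt{2k}\,2^{2AL}$.
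\end{corollary}
\begin{proof}
Write $v$ as a sum of one vector from the span of each cluster. The codes $M_s$ of a cluster all contain its seed code, so each is a sum of syndrome spaces of that code. Assign every syndrome space that occurs to one $M_s$ containing it. This gives $v=\sum_{s\in S}v_s$ with $v_s\in M_s$, where vectors from the same cluster are orthogonal. By Lemma \ref{lem_geometry}(v), Lemma \ref{lem_rows} and the inequality $2ab\le a^2+b^2$,
\[1=\norm v^2\ge\sum_s\norm{v_s}^2-\sum_s\sum_{t\not\sim s}2^{-d(M_s,M_t)/2}\norm{v_s}\norm{v_t}\ge\frac12\sum_s\norm{v_s}^2.\]
Hence $\sum_s\norm{v_s}\le\sqrt{2k}$. Now apply (\ref{eqn_in_code}) to each $v_s$.
\end{proof}

\subsection{Bounds on Extent and Fidelity}

\begin{proof}[Proof of Theorem \ref{thm_weighted}]
Take $C_0=4A+12$, which is at least $80$. We show that $\Lambda(k)\le2^{C_0\sqrt k}$ by induction on $k$. Let $v\in\mathrm{span}\,S$ be a unit vector. If (\ref{eqn_light}) holds, Corollary \ref{cor_light} gives $\norm v_w\le2^{C_0L}$.

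Otherwise some code $K$ has $q(K)\le4AL$ and $\mu(K,S)>L$. Let $X_r=\{s\in S:d(s,K)\le r\}$. There is an integer $r\ge0$ with $|X_r|\ge(r+1)L/2$, because otherwise
\[\mu(K,S)\le\sum_{r\ge0}\frac{|X_r|}{(1+r)^3}\le\frac L2\cdot\frac{\pi^2}6<L.\]
Since $|X_r|\le L^2$, we have $r\le2L$. Moreover, $\sqrt{k-|X_r|/2}\le L-(r+1)/8$. Lemma \ref{lem_remove} and the induction hypothesis give
\[\norm v_w\le2^{(4A+10)L}+2^{3r+8-C_0(r+1)/8}\,2^{C_0L}+\tfrac12\Lambda(k)\le\tfrac12\,2^{C_0L}+\tfrac12\Lambda(k).\]
Taking the supremum over $S$ and $v$, we get $\Lambda(k)\le\max\{2^{C_0L},\,\frac12 2^{C_0L}+\frac12\Lambda(k)\}$. As $\Lambda(k)$ is finite, it is at most $2^{C_0L}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_extent} and \ref{thm_fid}]
The constant weight $w=1$ gives Theorem \ref{thm_extent} with $C=2C_0$. If $\ket\psi=\sum_jc_j\ket{s_j}$ attains the extent, then
\[|\braket{\phi|\psi}|\le\sum_j|c_j|\,|\braket{\phi|s_j}|\le\sqrt{\xi(\ket\psi)F_S(\ket\phi)}.\]
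This is the inequality in Theorem \ref{thm_fid}. The two special cases are $\ket\phi=\ket\psi$ and $\ket\phi=\ket H^{\otimes n}$. In the latter, $F_S(\ket\phi)=\cos^{2n}(\pi/8)$ by \cite{BBC19}, so $C\sqrt k\ge n\log(c/\cos^2(\pi/8))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_prs}]
By Theorem \ref{thm_fid}, a state of rank $O(\log^2n)$ has stabilizer fidelity at least $1/\mathrm{poly}(n)$. By \cite[Theorem 1]{GIKL23}, states with this fidelity can be distinguished from Haar random states in polynomial time, with high probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_and}]
The state $z=\ket{1^n}$ lies in the span of the stabilizer states $s_j=2^{-n/2}\sum_x(-1)^{p_j(x)}\ket x$. The group $G_z$ consists of diagonal operators, and only the identity among them fixes a vector of full support. So $d(s_j,z)=n$. By the triangle inequality, $w(t)=2^{-d(t,z)/4}$ is a weight. Lemma \ref{lem_geometry}(v) gives $|\braket{z|t}|\le w(t)$ for every $t$, and hence $\norm z_w\ge1$. Theorem \ref{thm_weighted} now gives $1\le2^{C_0\sqrt k-n/4}$.
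\end{proof}

\section{Exponential Lower Bound at Exponentially Small Fidelity}\label{sec_exponential}

In this section we prove Theorem \ref{thm_poly}. By Clifford equivalence we may work with $\ket T$ in place of $\ket H$. For $e\in\{0,1\}^n$, let $\ket{T_e}=Z^e\ket T^{\otimes n}$. These states form an orthonormal basis. We write $|e|$ for the Hamming weight and put $p_0=\sin^2(\pi/8)$, so that $1-2p_0=1/\sqrt2$. We use two known results.

\begin{fact}[Labib and Russo {\cite[Theorem 1]{LR26}}]\label{fact_LR}
Let $\gamma=0.003403$. For every $n\ge1$, every $n$-qubit pure state satisfies $|\braket{T^{\otimes n}|\psi}|^2\le\chi(\ket\psi)\,2^{-\gamma n}$.
\end{fact}

\begin{fact}[Reichardt \cite{Rei05}]\label{fact_reichardt}
Let $\tau_p=(1-p)\ket{T_0}\!\bra{T_0}+p\ket{T_1}\!\bra{T_1}$ with $p<p_0$, and let $\eta>0$. For some $b$, there is a protocol on $\tau_p^{\otimes b}$ that uses only stabilizer operations and classical randomness, accepts with positive probability, and on acceptance outputs a qubit whose fidelity with $\ket T$ is at least $1-\eta$.
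\end{fact}

\subsection{Error Distributions of Low Rank States}

Let $\mathcal R_k$ be the set of mixtures of pure states of stabilizer rank at most $k$. This set is closed under Clifford unitaries and postselected Pauli measurements, by Fact \ref{fact_standard}(ii). It is also closed under discarding qubits, since we may measure them first. The tensor product of $b$ states from $\mathcal R_k$ lies in $\mathcal R_{k^b}$.

\begin{definition}
A probability distribution $\pi$ on $\{0,1\}^n$ has \emph{rank at most $k$} if the state $\rho_\pi=\sum_e\pi(e)\ket{T_e}\!\bra{T_e}$ lies in $\mathcal R_k$.
\end{definition}

The Clifford gate $(X+Y)/\sqrt2$ fixes $\ket{T_0}$ and negates $\ket{T_1}$. Applying it to each qubit independently with probability $\frac12$ is the usual twirl \cite{BK05}; the same random gates are used for fidelity amplification in \cite{KS26}. The twirl shows that for any $\rho\in\mathcal R_k$, the \emph{error distribution} $\pi(e)=\braket{T_e|\rho|T_e}$ has rank at most $k$. Deleting coordinates, or adding to $e$ an independent random string, does not increase the rank of a distribution.

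\begin{lemma}\label{lem_entropy}
There is an absolute constant $B$ such that every distribution of rank at most $k$ on $n\ge0$ bits satisfies $\gamma n/2-B\,\E|e|\le\log k$.
\end{lemma}
\begin{proof}
Applying Fact \ref{fact_LR} to the pure components of $Z^e\rho_\pi Z^e$ gives $\pi(e)\le k2^{-\gamma n}$ for all $e$. So the Shannon entropy of $\pi$ is at least $\gamma n-\log k$. Choose $B>0$ so that the binary entropy satisfies $h(p)\le\gamma/2+Bp$ on $[0,1]$. By subadditivity, the entropy of $\pi$ is at most $\gamma n/2+B\,\E|e|$.
\end{proof}

This only forces a very small error rate. Distillation raises it to $p_0$, which is the error rate of the stabilizer state $\ket+^{\otimes n}$.

\begin{lemma}\label{lem_marginals}
For every $0<\epsilon<p_0$ there is a constant $C_\epsilon$ such that, in any distribution of rank at most $k$, at most $C_\epsilon\log k$ coordinates $j$ have $\Pr[e_j=1]\le p_0-\epsilon$.
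\end{lemma}
\begin{proof}
Suppose there are $m$ such coordinates, and delete the others. After flipping each coordinate independently with a suitable probability, we have a distribution $\pi$ of rank at most $k$ with $\Pr[e_j=1]=p:=p_0-\epsilon$ for all $j$. Take the protocol of Fact \ref{fact_reichardt} for this $p$ and $\eta=\gamma/(4B)$. Say that it uses $b$ copies and accepts with probability $a>0$. Both numbers depend only on $\epsilon$.

Consider $\rho_\pi^{\otimes b}\in\mathcal R_{k^b}$. For each $j$, the $j$-th qubits of the $b$ copies are together in the state $\tau_p^{\otimes b}$, whatever the correlations between different coordinates. Run the protocol on each of these $m$ groups, keep the accepted outputs, and twirl them. Let $I$ be the random set of groups that accept. Conditioned on $I$, the outputs have an error distribution on $\{0,1\}^I$ of rank at most $k^b$.

By linearity of expectation, $\E|I|=am$, and the expected total number of errors is at most $\eta am$. Apply Lemma \ref{lem_entropy} for each value of $I$ and take the average. This gives
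\[b\log k\ge\gamma am/2-B\eta am=\gamma am/4.\]
So we can take $C_\epsilon=4b/(\gamma a)$.
\end{proof}

\subsection{Repeated Postselection}

\begin{definition}
A \emph{test} on $b$ bits is a function $g:\{0,1\}^b\to[0,1]$ with $g(0)=1$, of the form $g(e)=\sum_j\alpha_j|\braket{s_j|T_e}|^2$, where $\alpha_j\ge0$ and the $s_j$ are stabilizer states.
\end{definition}

\begin{lemma}\label{lem_repeat}
Let $g$ be a test on $b$ bits. Suppose that every distribution of rank at most $k$ on more than $m$ bits has a tuple $I$ of $b$ distinct coordinates with $\E\,g(e_I)\le\beta$. Then every distribution of rank at most $k$ on $n$ bits has disjoint tuples $I_1,\dots,I_t$, with $t\ge(n-m)/b$, such that $\E\prod_{j=1}^tg(e_{I_j})\le\beta^t$.
\end{lemma}
\begin{proof}
If $n\le m$, take $t=0$. Otherwise choose $I_1$ by the hypothesis. If $\E\,g(e_{I_1})=0$, the remaining tuples can be arbitrary. If not, reweight $\pi$ by $g(e_{I_1})$, normalize, and delete the coordinates $I_1$. The resulting distribution $\pi'$ has
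\[\rho_{\pi'}\propto\sum_j\alpha_j\bra{s_j}\rho_\pi\ket{s_j},\]
where the $s_j$ are states of the qubits $I_1$. So $\pi'$ has rank at most $k$, and we apply induction on $n$ to it.
\end{proof}

Our first application turns Lemma \ref{lem_marginals} into a bound on the total number of errors.

\begin{lemma}\label{lem_concentration}
For every $0<\epsilon<p_0/2$ there is a constant $D_\epsilon$ such that every distribution of rank at most $k$ on $n\ge D_\epsilon\log(2k)$ bits satisfies
\[\Pr\Big[\,\Big|1-\frac{2|e|}n\Big|>\frac1{\sqrt2}+4\epsilon\Big]\le\epsilon.\]
\end{lemma}
\begin{proof}
For a single bit $e$, we have $|\braket{0|T_e}|^2=\frac12$ and $|\braket{+|T_e}|^2=\cos^2(\pi/8)\tan^{2e}(\pi/8)$. Hence $g(e)=x^e$ is a test for every $x\in[\tan^2(\pi/8),1]$. By Lemma \ref{lem_marginals}, the hypothesis of Lemma \ref{lem_repeat} holds with $m=C_\epsilon\log k$ and $\beta=1-(1-x)(p_0-\epsilon)$. It follows that $\E\,x^{|e|}\le\beta^{n-m}$. By Markov's inequality,
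\[\Pr\big[|e|\le(p_0-2\epsilon)n\big]\le\big(\beta\,x^{-(p_0-2\epsilon)}\big)^n\beta^{-m}.\]
As a function of $x$, the quantity $\beta\,x^{-(p_0-2\epsilon)}$ has value $1$ and derivative $\epsilon$ at $x=1$. Fix $x<1$, depending only on $\epsilon$, at which it is less than $1$. The probability is then at most $\epsilon/2$ when $D_\epsilon$ is large enough. Flipping all the bits gives the same bound for the event $n-|e|\le(p_0-2\epsilon)n$. The lemma follows because $1-2p_0=1/\sqrt2$.
\end{proof}

Our second application uses the divisibility of weights in a Reed--Muller code, the property behind the 15-qubit distillation protocol of Bravyi and Kitaev \cite{BK05}.

\begin{proof}[Proof of Theorem \ref{thm_poly}]
Let $\mathcal C\subseteq\mathbb F_2^{16}$ consist of the truth tables of the affine functions on $\mathbb F_2^4$. It has one word of weight $0$, thirty of weight $8$ and one of weight $16$. The state $\ket{\mathcal C}=32^{-1/2}\sum_{u\in\mathcal C}\ket u$ is a stabilizer state. All the weights are multiples of $8$, so
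\[\braket{\mathcal C|T_e}=\frac1{2^8\sqrt{32}}\sum_{u\in\mathcal C}(-1)^{u\cdot e}\exp(i\pi|u|/4)=\frac1{2^8\sqrt{32}}\sum_{u\in\mathcal C}(-1)^{u\cdot e}.\]
This is a nonzero constant on the dual code $\mathcal C^\perp$ and zero elsewhere. Therefore the indicator of $\mathcal C^\perp$, namely $g(e)=\frac1{32}\sum_{u\in\mathcal C}(-1)^{u\cdot e}$, is a test.

Fix $e\in\{0,1\}^n$ and let $z=1-2|e|/n$. If the $16$ coordinates of a tuple $I$ are drawn independently and uniformly, then the average of $g(e_I)$ is
\[\Phi(z)=\frac{1+30z^8+z^{16}}{32}.\]
Requiring the coordinates to be distinct changes the average by at most $\binom{16}2/n=120/n$. The function $\Phi$ is increasing in $|z|$ and at most $1$ on $[-1,1]$. Moreover,
\[\Phi(1/\sqrt2)=\frac{737}{8192}<0.09.\]
Fix a small $\epsilon>0$ with $\Phi(1/\sqrt2+4\epsilon)+2\epsilon\le0.09$. Let $D=\max\{D_\epsilon,120/\epsilon\}$ and $m=D\log(2k)$. By Lemma \ref{lem_concentration}, for any distribution of rank at most $k$ on more than $m$ bits, the average of $\E\,g(e_I)$ over tuples of distinct coordinates is at most $0.09$. So some tuple has $\E\,g(e_I)\le0.09$.

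Now let $\chi(\ket\psi)=k$, and let $\pi$ be the error distribution of $\ket\psi$. Since $g(0)=1$ and $0.09<2^{-16\cdot0.217}$, Lemma \ref{lem_repeat} gives
\[|\braket{T^{\otimes n}|\psi}|^2=\pi(0)\le\E\prod_jg(e_{I_j})\le2^{-0.217(n-m)}\le(2k)^D\,2^{-0.217n}.\]
For $k\ge2$ we have $2k\le k^2$, so we can take $C'=2D$. For $k=1$, the theorem follows from $F_S(\ket H^{\otimes n})=\cos^{2n}(\pi/8)\le2^{-0.217n}$.
\end{proof}

\section{Directions for Future Work}

Theorem \ref{thm_extent} is still far from a polynomial bound. The square root arises because a code on $L$ qubits costs $2^{O(L)}$ to expand, while removing the terms $L$ at a time costs $2^{O(k/L)}$. A better bound would have to handle long chains of nearby stabilizer states without removing them piece by piece.

\begin{openproblem}
Is the extent of every state of stabilizer rank $k$ at most $\mathrm{poly}(k)$? Is it at least bounded by $2^{o(\sqrt k)}$?
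\end{openproblem}

For $\ket H^{\otimes n}$, our lower bound at fidelity $c^n$ is only quadratic when $\cos^2(\pi/8)<c\le2^{-0.217}$. Any other test can be used in Lemma \ref{lem_repeat} in place of the Reed--Muller test, but we do not know a family of tests that closes this interval.

\begin{openproblem}
Extend Corollary \ref{cor_exp} to every $c>\cos^2(\pi/8)$.
\end{openproblem}

\begin{thebibliography}{99}
\bibitem{AG04} S.~Aaronson and D.~Gottesman. Improved simulation of stabilizer circuits. \emph{Phys. Rev. A} 70, 052328 (2004).
\bibitem{BBC19} S.~Bravyi, D.~Browne, P.~Calpin, E.~Campbell, D.~Gosset and M.~Howard. Simulation of quantum circuits by low-rank stabilizer decompositions. \emph{Quantum} 3, 181 (2019).
\bibitem{BK05} S.~Bravyi and A.~Kitaev. Universal quantum computation with ideal Clifford gates and noisy ancillas. \emph{Phys. Rev. A} 71, 022316 (2005).
\bibitem{BSS16} S.~Bravyi, G.~Smith and J.~A.~Smolin. Trading classical and quantum computational resources. \emph{Phys. Rev. X} 6, 021043 (2016).
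\bibitem{Dutt26} A.~Dutt. A note on tomography of states with low stabilizer rank. arXiv:2610.03658 (2026).
\bibitem{Got98} D.~Gottesman. The Heisenberg representation of quantum computers. arXiv:quant-ph/9807006 (1998).
\bibitem{GIKL23} S.~Grewal, V.~Iyer, W.~Kretschmer and D.~Liang. Low-stabilizer-complexity quantum states are not pseudorandom. \emph{ITCS} (2023). arXiv:2209.14530.
\bibitem{KS26} A.~R.~Kalra and P.~Sinha. Stabilizer ranks, Barnes Wall lattices and magic monotones. \emph{Quantum} 10, 2179 (2026). arXiv:2503.04101.
\bibitem{LR26} F.~Labib and V.~Russo. Exponential lower bounds on approximate stabilizer rank from planar tensor stability. arXiv:2612.22763 (2026).
\bibitem{LZ26} Y.~Liu and H.~Zhou. Exponential lower bounds on exact stabilizer rank of magic states. arXiv:2612.02236 (2026).
\bibitem{LD26} Y.~Lu and X.~Ding. An exponential lower bound on the approximate stabilizer rank of $T$-state powers. Preprint, Hexagon 2612.01599 (2026), as reported in \cite{LR26}.
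\bibitem{MT25} S.~Mehraban and M.~Tahmasbi. Improved bounds for testing low stabilizer complexity states. arXiv:2410.24202 (2024).
\bibitem{OAI26a} OpenAI. Euclidean geometry in the asymptotic spectrum of tensors. Preprint (2026).
\bibitem{OAI26b} OpenAI. Arithmetic tensor geometry. Preprint (2026).
\bibitem{Rei05} B.~W.~Reichardt. Quantum universality from magic states distillation applied to CSS codes. \emph{Quantum Inf. Process.} 4, 251--264 (2005).
\bibitem{SL26} P.~Sinha and B.~Lovitz. Improved bounds on stabilizer extent and Clifford rank. arXiv:2610.06819 (2026).
\end{thebibliography}
\end{document}
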